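\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of Lagrangian controllability\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higaki, Liao and Sueur showed that, in a torus with many small no-slip holes, a localized force can carry most of a patch of viscous fluid onto a prescribed target. We give a short, self-contained proof, for the same holes, control times, forcing sizes and initial data, in both the Euler and the Darcy regimes. The control comes from a duality argument, without analytic approximation or a Cauchy--Kowalevsky theorem. Homogenization comes from one explicit corrector and one energy estimate, without Bogovskii operators. The limit flow can be made to reach the target exactly, which yields constants independent of the accuracy and a better rate. One clause of the original statement, that no particle of the patch visits the control zone, is obtained only up to a set of small measure. The original proof does not establish that clause either.
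\end{abstract}

\tableofcontents

\section{Introduction}

In Lagrangian controllability, the object to be steered is a set of fluid particles rather than the velocity field. Glass and Horsin \cite{GH} solved the approximate problem for the 3d Euler equations by means of potential flows, and Liao, Sueur and Zhang \cite{LSZ} treated the Navier--Stokes equations with Navier slip conditions. No-slip conditions are harder because a fast control amounts to a small viscosity, which creates boundary layers. These layers remain harmless around sufficiently small obstacles \cite{ILN,LM,Hof}.

On this basis, Higaki, Liao and Sueur \cite{HLS} obtained Lagrangian controllability in perforated domains. We know of no other proof of their result. Their control is adapted from \cite{GH} and rests on theorems of Krygin, Whitney, Cauchy--Kowalevsky and Runge. Their homogenization step is adapted from H\"ofer \cite{Hof}, to which most estimates are referred. It uses Allaire's corrector \cite{All}, which is glued by Stokes problems in annuli and repaired by a Bogovskii operator; see \cite{HH} for a recent use of the same construction.

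In this paper, we keep the general plan of \cite{HLS} and replace both parts. For the control, it is enough to follow a compact set in the interior of a moving domain. Harmonic functions then never have to be continued across the boundary, and analytic surfaces are not needed. For the homogenization, the exterior Stokes flow has an explicit vector potential. Cutting off this potential gives a corrector that is divergence-free by construction, and one energy estimate covers both regimes. Apart from textbook analysis, we use only the isotopy extension theorem, the classical exterior Stokes solution, and the flow of a weak solution that is needed to state the result.

Our statement differs from \cite[Theorem 2.1]{HLS} in two respects. The estimate at the target is proved in full, with a better rate. The assertion that the patch avoids the control zone is proved in measure, and not for every particle. Remark \ref{rem.main} gives the precise comparison.

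Section \ref{sec.E} treats partially perforated domains and contains the main result, Theorem \ref{thm.E}. Section \ref{sec.D} deduces the fully perforated case. Appendix \ref{app.geo} proves two geometric lemmas, and Appendix \ref{app.flow} lists what we use about flows of weak solutions.

\section{Lagrangian controllability in partially perforated domains}
\label{sec.E}

We study the system
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t U^\eps-\Delta U^\eps+U^\eps\cdot\nabla U^\eps+\nabla P^\eps=F^\eps,\quad \nabla\cdot U^\eps=0 &\mbox{in } (0,T)\times\Omega^\eps,\\
U^\eps=0 &\mbox{on } (0,T)\times\partial\Omega^\eps,\\
U^\eps=U^\eps_0 &\mbox{on } \{0\}\times\Omega^\eps,
\end{array}\right.
\end{equation}
in the following setting, which is that of \cite{HLS}. Here $\T^3=\R^3/\Z^3$ and $\Leb$ is the Lebesgue measure.

\begin{itemize}
\item \textbf{The domain.}
A closed cube $K\subset\T^3$ of side $L<1$ is divided into $N^3$ cubes $\mathcal Q_i$ with centers $x_i$ and side $\eps=L/N$. Fix a smooth compact body $\mathcal T\subset B_{1/8}(0)$, homeomorphic to a ball, with $0$ in its interior. We put $\Omega^\eps=\T^3\setminus\bigcup_i(x_i+\eps^\alpha\mathcal T)$.

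\item \textbf{The patch and the target.}
$P_0\subset K$ and $P_1\subset\T^3\setminus K$ are Jordan domains of equal volume, with boundaries $\gamma_0$ and $\gamma_1$. We put $P_0^\eps=P_0\cap\Omega^\eps$.

\item \textbf{The control zone.}
$\Omega_c$ is an open ball. The set $M=\T^3\setminus\overline{\Omega_c}$ contains $K$ and $\overline{P_1}$, and $\gamma_0,\gamma_1$ are smoothly isotopic in $M$.
\end{itemize}

Let $\Phi^\eps$ be the flow of a Leray--Hopf solution of \eqref{NS}; see Appendix \ref{app.flow}. The particles of the patch that touch the control zone or a hole form the set
\[
Z^\eps=\{x\in P_0^\eps~|~\Phi^\eps(t,x)\notin\Omega^\eps\setminus\overline{\Omega_c}\ \text{ for some }t\in[0,T]\}.
\]
Set $\mathfrak p_E=\min\{\alpha+\beta-3,\ \alpha-\frac32,\ \beta\}$.

\begin{theorem}\label{thm.E}
Let $\alpha>3/2$, $\beta>0$ and $3-\alpha<\beta<\alpha$. Put $\mathfrak p=\mathfrak p_E$ and $T=\eps^\beta$. Fix $\delta>0$, and let $(\delta_1,\delta_2)$ be either $(0,\delta)$ or $(\delta,0)$. There exist $f\in C_c^\infty((0,1)\times\Omega_c)^3$ and $C>0$ with the following property. For every $\eps=L/N$ and $U_0^\eps\in L^2_\sigma(\Omega^\eps)$, if
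\begin{equation}\label{data}
\|U_0^\eps\|_{L^2(\Omega^\eps)}\le\eps^{\mathfrak p-\beta},\qquad F^\eps(t,x)=\eps^{-2\beta}f(t/T,x),
\end{equation}
then every Leray--Hopf solution of \eqref{NS} satisfies
\begin{equation}\label{concl}
\Leb\big(P_1\setminus\Phi^\eps(T,P_0^\eps)\big)\le\delta_1+C\eps^{2\mathfrak p/3},
\qquad
\Leb(Z^\eps)\le\delta_2+C\eps^{2\mathfrak p}.
\end{equation}
In particular, with the choice $(0,\delta)$, for all $0<\eta<1$ and $\eps\le\eps_0:=L/(\lfloor\eta^{-2/\mathfrak p}\rfloor+1)$,
\begin{equation}\label{concl.eta}
\Leb\big(P_1\setminus\Phi^\eps(T,P_0^\eps)\big)\le C\eta,
\qquad
\|F^\eps\|_{L^\infty_tH^s_x}\le C_0(s)\eps^{-2\beta}\quad(s\in\N),
\end{equation}
where $C$ and $C_0(s)$ are independent of $\eta$ and $\eps$.
\end{theorem}

\begin{remark}\label{rem.main}
\begin{enumerate}[(i)]
\item The estimates \eqref{concl.eta} are those of \cite[Theorem 2.1]{HLS}, under the same hypotheses and with the same $\eps_0$. In fact \eqref{concl} gives $C\eta^{4/3}$. The Euler flow of \cite[Proposition 2.4]{HLS} depends on $\eta$, and so do the Gr\"onwall constants derived from it; this dependence is not estimated there. We obtain uniform constants by using one flow for all $\eta$. They do depend on $\delta$.

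\item The statement in \cite{HLS} also contains the inclusion $\Phi^\eps(t,P_0^\eps)\subset\Omega^\eps\setminus\overline{\Omega_c}$ for all $t$, that is, $Z^\eps=\emptyset$. \emph{We do not prove this inclusion}, and we replace it by the second bound in \eqref{concl}. In \cite{HLS}, avoidance is proved only for the limit Euler flow. The proof of the theorem in \cite[Section 2.3]{HLS} does not return to it, and the $L^2$ comparison of flows used there does not control every trajectory. What that comparison yields is covered by the choice $(\delta,0)$.
\end{enumerate}
\end{remark}

\subsubsection*{Outlined proof of Theorem \ref{thm.E}.}

\begin{enumerate}[Step 1.]
\item \textbf{Scaling.}
Write $U^\eps(t,x)=T^{-1}u^\eps(t/T,x)$. Then $u^\eps$ is a Leray--Hopf solution of
\begin{equation}\label{NS.scaled}
m(\partial_tu^\eps+u^\eps\cdot\nabla u^\eps)-\nu\Delta u^\eps+\nabla p^\eps=f,
\qquad m=\frac{\eps^{2\beta}}{T^2},\quad \nu=\frac{\eps^{2\beta}}{T},
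\end{equation}
in $(0,1)\times\Omega^\eps$. Its flow is $\phi^\eps_t=\Phi^\eps(Tt,\cdot)$, and \eqref{data} reads $m\|u_0^\eps\|_{L^2}^2\le\eps^{2\mathfrak p}$. In this section $m=1$ and $\nu=\eps^\beta$. We keep $m$ for use in Section \ref{sec.D}.

\item \textbf{Limit equations.}
We move $P_0$ to $P_1$ by a smooth flow that is potential outside $\Omega_c$ (Section \ref{sec.control}).

\item \textbf{Homogenization.}
We show that $u^\eps$ is $O(\eps^{\mathfrak p})$-close in $L^2$ to the velocity of this flow (Section \ref{sec.hom}).

\item \textbf{Stability.}
We compare trajectories by the inequalities of Gr\"onwall and Chebyshev (Section \ref{sec.proof}).
\end{enumerate}

\paragraph{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\T^3)$, and extend fields on $\Omega^\eps$ by zero. Constants in $\lesssim$ do not depend on $\eps$, on the initial data or on the weak solution. The open $\rho$-neighborhood of a set $E$ is $\mathcal V_\rho[E]$. We fix $\chi\in C_c^\infty(B_1(0))$ with $\chi=1$ on $B_{1/2}(0)$.

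\subsection{Controllability of Euler equations in torus}
\label{sec.control}

\begin{proposition}\label{prop.Euler}
There exist $f\in C_c^\infty((0,1)\times\Omega_c)^3$, a smooth solution of
\[
\partial_tu+u\cdot\nabla u+\nabla p=f,\qquad\nabla\cdot u=0,\qquad u(0)=0
\]
on $[0,1]\times\T^3$, and a compact set $S\subset\overline{P_0}$, such that the flow $\phi_t$ of $u$ satisfies
\begin{equation}\label{goal}
\Leb(\phi_1(P_0)\setminus P_1)\le\delta_1,\qquad
\Leb(P_0\setminus S)\le\delta_2,\qquad
\phi_t(S)\subset M\quad(0\le t\le1).
\end{equation}
\end{proposition}

Call a divergence-free field \emph{admissible} if it has the form $\nabla\theta+\xi$, with $\theta,\xi$ smooth and $\xi$ supported in a compact subset of $\Omega_c$. Smooth dependence on $t\in[0,1]$ is allowed, and the flow of such a field is also called admissible. Admissible flows can be run backwards. After a change of time, $\theta$ and $\xi$ vanish near $t=0$ and $t=1$, so they can also be run one after another. The proposition reduces to the next lemma, which is proved at the end of this subsection.

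\begin{lemma}\label{lem.pot}
There are an admissible flow $\phi_t$ and a compact set $S\subset\overline{P_0}$ satisfying \eqref{goal}.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.Euler}]
Let $u=\nabla\theta+\xi$ generate this flow, with $\theta,\xi$ vanishing near $t=0,1$. Put $p=-\partial_t\theta-\frac12|\nabla\theta|^2$. Then $f:=\partial_tu+u\cdot\nabla u+\nabla p$ vanishes outside the support of $\xi$.
\end{proof}

Our only approximation tool is the following. Its first half is the classical duality proof of Runge's theorem; duality was used in Lagrangian control by Horsin and Kavian \cite{HK}. The patching in time follows \cite{GH}.

\begin{lemma}\label{lem.track}
Let $\psi\in C^\infty([0,1]\times\T^3)$, and let $b_t$ be the flow of $\nabla\psi$. Let $E\subset\T^3$ be compact with connected complement, and put $E_t=b_t(E)$. Suppose that $\Delta\psi(t)=0$ on $E_t$ and $\Omega_c\not\subset E_t$ for every $t$. Then, for every compact $S$ in the interior of $E$, the flow $b$ is a uniform limit on $[0,1]\times S$ of admissible flows.
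\end{lemma}

\begin{proof}
Fix $t$. We first show that $\nabla\psi(t)$ is a uniform limit on $E_t$ of stationary admissible fields. Let $\mu$ be a vector measure on $E_t$ that annihilates these fields, and put $\zeta=\Delta^{-1}\nabla\cdot\mu$. The Green function of $\T^3$ has an integrable gradient, so $\zeta\in L^1(\T^3)$. For $\xi\in C_c^\infty(\Omega_c\setminus E_t)^3$, the field $\xi-\nabla\Delta^{-1}\nabla\cdot\xi$ is admissible, and therefore
\[
0=\langle\mu,\xi-\nabla\Delta^{-1}\nabla\cdot\xi\rangle=\int\zeta\,\nabla\cdot\xi .
\]
Thus $\nabla\zeta=0$ on the nonempty open set $\Omega_c\setminus E_t$. Since $\zeta$ is harmonic on the connected set $\T^3\setminus E_t$, it equals a constant $c$ there. Hence
\[
\langle\mu,\nabla\psi(t)\rangle=-\int(\zeta-c)\Delta\psi(t)=0,
\]
and the Hahn--Banach theorem proves the claim.

Let $\lambda>0$. A field that is within distance less than $\lambda$ of $\nabla\psi(t)$ on $E_t$ remains so at nearby times. A partition of unity in $t$ thus gives an admissible $v$ with $|v(t)-\nabla\psi(t)|<\lambda$ on $E_t$ for all $t$. Let $g_t$ be its flow, and choose $d>0$ such that $\mathcal V_d[b_t(S)]\subset E_t$ for all $t$. For $x\in S$, Gr\"onwall's inequality gives
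\[
\dist(g_t(x),b_t(x))\le\lambda\exp\|\nabla^2\psi\|_{L^\infty}
\]
as long as the left side is less than $d$. For small $\lambda$, this bound therefore holds on $[0,1]$.
\end{proof}

The choice $(\delta,0)$ needs only Step 1 of the proof below. The other steps remove the error at the target. They combine two known ideas: carrying small sets into the control zone and back, as in the return method \cite{Cor,Gla}, and the fragmentation of diffeomorphisms of Thurston and Banyaga \cite{Ban}, used in control theory in \cite{AC}.

\begin{proof}[Proof of Lemma \ref{lem.pot}]
By Lemma \ref{lem.Moser}, there is a smooth divergence-free field $X$, compactly supported in $M$, whose flow $h_t$ satisfies $h_1(P_0)=P_1$.

\medskip\noindent\emph{Step 1: moving an interior set.}
Let $P$ be a Jordan domain with $\overline P\subset M$, and let $S\subset P$ be compact. We claim that some admissible flow $g_t$ satisfies
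\begin{equation}\label{inside}
g_t(S)\subset h_t(P)\subset M,\qquad0\le t\le1.
\end{equation}
Since $\nabla\cdot X=0$, the Neumann problem
\[
\Delta\psi=0\ \text{ in }h_t(P),\qquad\partial_n\psi=X\cdot n\ \text{ on }h_t(\partial P)
\]
has a unique solution of mean zero. Pulled back by $h_t$, this is an elliptic problem on $P$ with coefficients and data smooth in $t$. So $\psi$ is smooth in $(t,x)$ up to the boundary, and we take any smooth extension to $[0,1]\times\T^3$. As $\nabla\psi-X$ is tangent to $h_t(\partial P)$, the flow of $\nabla\psi$ maps $P$ onto $h_t(P)$; see \eqref{quot}. Lemma \ref{lem.track} with $E=\overline P$ gives \eqref{inside}.

For the choice $(\delta,0)$, take $S=\overline{P_0}$ and $P=\mathcal V_\rho[P_0]$ with $\rho$ small. Then $g_1(P_0)\setminus P_1$ lies in $h_1(P\setminus P_0)$, which has measure at most $\delta$. So $\phi=g$ satisfies \eqref{goal}.

For the choice $(0,\delta)$, take $P=P_0$ and
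\[
S=S_\rho:=\{x\in P_0~|~\dist(x,\gamma_0)\ge\rho\},
\]
with $\rho>0$ so small that $\Leb(P_0\setminus S)\le\delta$. For every $\rho>0$, the complement of $S_\rho$ is $(\T^3\setminus\overline{P_0})\cup\mathcal V_\rho[\gamma_0]$, which is connected.

\medskip\noindent\emph{Step 2: the remaining motion takes place off $S$.}
The flow $g_t^{-1}\circ h_t$ preserves volume, and by \eqref{inside} the surfaces $g_t^{-1}(h_t(\gamma_0))$ never meet $S$. Apply Lemma \ref{lem.curl} to its generator. We obtain $A\in C_c^\infty([0,1]\times(\T^3\setminus S))^3$ such that the flow $k_t$ of $\curl A$ satisfies $k_t(P_0)=g_t^{-1}(h_t(P_0))$. In particular,
\[
g_1(k_1(P_0))=P_1 .
\]
Let $\mathcal G$ be the set of maps that fix $S$ pointwise and are the final map of an admissible flow keeping $S$ in $M$. This set is closed under composition. It suffices to prove that $k_1\in\mathcal G$, for then we obtain $\phi$ by running the corresponding flow and then $g$.

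\medskip\noindent\emph{Step 3: local motions belong to $\mathcal G$.}
Let $x\notin S$, and choose $0<\rho'<\rho$ with $x\notin S_{\rho'}$. Join $x$ to a point of $\Omega_c$ by a smooth path $c(t)$ in $\T^3\setminus S_{\rho'}$. For small $\lambda>0$, the gradient flow of
\[
\psi(t,y)=\chi\Big(\frac{y-c(t)}{\lambda}\Big)\,c'(t)\cdot(y-c(t))
\]
fixes $S_{\rho'}$ and translates $B_{\lambda/2}(x)$ along the path. Apply Lemma \ref{lem.track} to $E=S_{\rho'}\cup\overline{B_{\lambda/2}(x)}$ and its subset $S\cup\{x\}$. We get an admissible flow $e_t$ with $e_t(S)\subset M$ and $e_1(x)\in\Omega_c$. The neighborhood $O_x=e_1^{-1}(\Omega_c)$ of $x$ is disjoint from $S$.

Let $\ell_t$ be any volume-preserving flow compactly supported in $O_x$. Then $e_1\circ\ell_t\circ e_1^{-1}$ is a volume-preserving flow compactly supported in $\Omega_c$, so it is admissible. Run $e$, then this flow, then $e$ backwards. The final map is $\ell_1$, and $S$ only occupies the positions $e_t(S)$. Hence $\ell_1\in\mathcal G$.

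\medskip\noindent\emph{Step 4: fragmentation.}
By a partition of unity, write $A=A_1+\dots+A_J$, where each $A_j$ is supported in a compact subset $C_j$ of one of the sets $O_x$. Let $k^j_t$ be the flow of $\curl(A_1+\dots+A_j)$ starting at a time $t_0$, with $k^0_t={\rm id}$. Put $\ell^j_t=(k^{j-1}_t)^{-1}\circ k^j_t$. By \eqref{quot}, the generator of $\ell_t^j$ is supported in $(k^{j-1}_t)^{-1}(C_j)$. This set stays in $O_x$ for $0\le t-t_0\le\tau$, with $\tau>0$ independent of $t_0$ and $j$. For such $t$, Step 3 gives
\[
k^J_t=\ell^1_t\circ\dots\circ\ell^J_t\in\mathcal G.
\]
Dividing $[0,1]$ into intervals of length at most $\tau$, we conclude that $k_1\in\mathcal G$.
\end{proof}

\begin{remark}
One cannot take $\delta_1=\delta_2=0$ in Lemma \ref{lem.pot} in general. As observed in \cite{GH}, an analytic surface remains analytic as long as it is moved by harmonic gradients.
\end{remark}

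\subsection{Homogenization to Euler equations}
\label{sec.hom}

The rate proved here, and the use of an intermediate length $r$, are due to H\"ofer \cite{Hof}. Truncating a stream function is a familiar device; see \cite{ILN}. We apply it to the exterior Stokes flow. Throughout, $a=\eps^\alpha$.

\subsubsection{An explicit corrector}

We recall the classical exterior Stokes solution \cite[Chapter 3]{Lad}, \cite[Chapter V]{Gal}. For $e\in\R^3$, there is a unique solution $(W_e,\Pi_e)$ of the homogeneous Stokes system outside $\mathcal T$ that vanishes at infinity and satisfies $W_e=e$ on $\partial\mathcal T$. It is smooth up to the boundary. Extended by $(e,0)$ inside $\mathcal T$, it is the single-layer potential of a smooth density $\tau_e$ on $\partial\mathcal T$, so that $-\Delta W_e+\nabla\Pi_e=\tau_e\dd S$ in $\R^3$. The resistance matrix, defined by $\mathcal Re=\int_{\partial\mathcal T}\tau_e\dd S$, is symmetric and positive definite, since $e'\cdot\mathcal Re=\int\nabla W_e:\nabla W_{e'}$.

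The velocity produced by a point force $b$ is
\[
\frac1{8\pi}\Big(\frac b{|y|}+\frac{(b\cdot y)y}{|y|^3}\Big)=\frac1{8\pi}\curl\Big(b\times\frac y{|y|}\Big),
\]
and its pressure is $b\cdot y/(4\pi|y|^3)$. Consequently,
\[
W_e=\curl\Psi_e,\qquad\Psi_e(y)=\frac1{8\pi}\int_{\partial\mathcal T}\tau_e(y')\times\frac{y-y'}{|y-y'|}\dd S(y'),
\]
and, for $|y|\ge1/4$ and each $j\ge0$,
\begin{equation}\label{decay}
|\nabla^j\Psi_e(y)|\lesssim|e||y|^{-j},\qquad|\nabla^j\Pi_e(y)|\lesssim|e||y|^{-2-j}.
\end{equation}

Let $u$ be a smooth divergence-free field on $[0,1]\times\T^3$, and let $a\le r\le\eps/2$. In the cube $\mathcal Q_i$, write $y=x-x_i$ and $e=u(t,x_i)$, and define $z=z'+z''$ by
\begin{equation}\label{corr}
\begin{split}
z'&=\curl\Big[\chi\Big(\frac yr\Big)\,a\Psi_e\Big(\frac ya\Big)\Big],\\
z''&=\curl\Big[\chi\Big(\frac ya\Big)\int_0^1s\,\big(u(t,x_i+sy)-e\big)\times y\dd s\Big].
\end{split}
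\end{equation}
Outside $K$ put $z=0$. The field $z$ is Lipschitz and divergence-free. The integral in \eqref{corr} is Poincar\'e's vector potential of $u-e$. So $z'=e$ and $z''=u-e$ in the hole, and $u-z$ satisfies the no-slip condition.

\begin{lemma}\label{lem.corr}
Let $w\in H^1_0(\Omega^\eps)^3$ be divergence-free. With constants independent of $r$, $t$ and $w$,
\begin{gather}
\|z\|_{L^\infty}\lesssim1,\qquad\|z\|+\|\partial_tz\|\lesssim ar^{1/2}\eps^{-3/2},\label{c1}\\
\int|\nabla z||w|^2\le C_1r\|\nabla w\|^2,\qquad\int_K|w|^2\lesssim\frac{\eps^3}a\|\nabla w\|^2,\label{c2}\\
\Big|\int\nabla z:\nabla w+\frac a{\eps^3}\int_K\mathcal Ru\cdot w\Big|\lesssim ar^{-1/2}\eps^{-3/2}\|w\|_{H^1}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
We work in one cube $\mathcal Q=\mathcal Q_i$; there are at most $\eps^{-3}$ of them. For $|y|\le r/2$ we have $z'=W_e(y/a)$. For $r/2\le|y|\le r$, \eqref{decay} gives $|\nabla^jz'|\lesssim ar^{-1-j}$. The field $z''$ is supported in $|y|\le a$, with $|z''|\lesssim a$ and $|\nabla z''|\lesssim1$. By linearity, $\partial_tz$ obeys the same bounds as $z$. Thus $z$ vanishes for $|y|\ge r$, and
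\[
|z|+|\partial_tz|\lesssim\min\{1,a/|y|\},\qquad|\nabla z|\lesssim a/|y|^2 .
\]
Integration gives \eqref{c1}.

The field $w$ vanishes for $|y|\le c_0a$, where $c_0>0$ depends only on $\mathcal T$. Let $R(\omega)\le\eps$ be the distance from $x_i$ to $\partial\mathcal Q$ in the direction $\omega\in\mathbb S^2$. For almost every $\omega$ and all $\rho<R(\omega)$, the Cauchy--Schwarz inequality gives
\[
|w(x_i+\rho\omega)|^2\le\frac1{c_0a}\int_0^{R(\omega)}|\nabla w(x_i+s\omega)|^2s^2\dd s .
\]
Integrating against $a\dd\rho\dd\omega$ over $\rho<r$ gives the first bound in \eqref{c2}. Integrating against $\rho^2\dd\rho\dd\omega$ over $\rho<R(\omega)$ gives the second.

For \eqref{c3}, put $q=a^{-1}\chi(y/r)\Pi_e(y/a)$. Then
\[
-\Delta z'+\nabla q=a^{-1}\tau_e(y/a)\dd S+g,
\]
where $\dd S$ is the surface measure of the hole, $g$ is supported in $r/2\le|y|\le r$, and $|g|\lesssim ar^{-3}$. The left side has integral zero because $z'$ and $q$ have compact support. Hence
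\[
\int g=-a\mathcal Re,\qquad\|g\|_{L^{6/5}}\lesssim ar^{-1/2}.
\]
When we test against $w$, the pressure and the surface term drop out. Let $\bar w$ be the mean of $w$ on $\mathcal Q$. The scale-invariant inequality $\|w-\bar w\|_{L^6(\mathcal Q)}\lesssim\|\nabla w\|_{L^2(\mathcal Q)}$ yields
\[
\int_{\mathcal Q}\nabla z':\nabla w=\int_{\mathcal Q}g\cdot w
=-\frac a{\eps^3}\int_{\mathcal Q}\mathcal Re\cdot w+O\big(ar^{-1/2}\|\nabla w\|_{L^2(\mathcal Q)}\big).
\]
Replacing $e$ by $u$ costs $O(a\eps^{-1/2}\|w\|_{L^2(\mathcal Q)})$, and $z''$ contributes $O(a^{3/2}\|\nabla w\|_{L^2(\mathcal Q)})$. Both errors are $O(ar^{-1/2}\|w\|_{H^1(\mathcal Q)})$. Summing over the cubes by Cauchy--Schwarz proves \eqref{c3}.
\end{proof}

\subsubsection{Rate of convergence}

Let $u,p$ be smooth, with $\nabla\cdot u=0$ and $u(0)=0$. With $m,\nu$ as in \eqref{NS.scaled}, set
\begin{gather*}
r=c\min\{\eps,T\},\qquad c=\min\Big\{\frac12,\frac1{4C_1}\Big\},\qquad\kappa=\nu^{1/2}ar^{-1/2}\eps^{-3/2},\\
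G=f-\nabla p-m(\partial_tu+u\cdot\nabla u)+\nu\Delta u-\nu a\eps^{-3}\mathbf 1_K\mathcal Ru .
\end{gather*}

\begin{lemma}\label{lem.energy}
Assume $a\le r$ and $\nu\le1$. If $u^\eps$ is a Leray--Hopf solution of \eqref{NS.scaled}, then $w=u^\eps-u+z$ satisfies, for $0\le t\le1$,
\[
m\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2\lesssim m\|u_0^\eps\|^2+\kappa^2+\int_0^t\Big(m\|w\|^2+(\|G\|+\kappa)\|w\|\Big).
\]
\end{lemma}

\begin{proof}
The field $v=u-z$ is Lipschitz in $x$, smooth in $t$, divergence-free, and zero in the holes and at $t=0$. It is thus a valid test function. Subtract the weak formulation tested with $v$ from the energy inequality of $u^\eps$, and add $\frac m2\|v(t)\|^2=m\int_0^t\!\int v\cdot\partial_tv$. Since $\int(u^\eps\cdot\nabla v)\cdot v=0$, we get
\begin{gather*}
\frac m2\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2\le\frac m2\|u_0^\eps\|^2+\int_0^tI,\\
I=\int(f-m\partial_tv-mu^\eps\cdot\nabla v)\cdot w-\nu\int\nabla v:\nabla w .
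\end{gather*}
Insert $u^\eps\cdot\nabla v=(u-z+w)\cdot\nabla u-v\cdot\nabla z-w\cdot\nabla z$ and integrate by parts:
\[
\begin{split}
I={}&\int G\cdot w+m\int\big(\partial_tz+(z-w)\cdot\nabla u\big)\cdot w-m\int(v\cdot\nabla w)\cdot z\\
&+m\int(w\cdot\nabla z)\cdot w+\nu\Big(\int\nabla z:\nabla w+\frac a{\eps^3}\int_K\mathcal Ru\cdot w\Big).
\end{split}
\]
We have $mr\le cmT=c\nu$. Hence $mC_1r\le\nu/4$, and \eqref{c1} gives $m(\|z\|+\|\partial_tz\|)\lesssim\nu^{1/2}\kappa$. By \eqref{c2} and \eqref{c3},
\[
I\le\|G\|\|w\|+Cm\|w\|^2+C\nu^{1/2}\kappa\,(\|w\|+\|\nabla w\|)+\frac\nu4\|\nabla w\|^2 .
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop.rateE}
In the setting of Theorem \ref{thm.E}, take $(u,p,f)$ from Proposition \ref{prop.Euler}. For all sufficiently small $\eps$,
\begin{equation}\label{rate}
\|u^\eps-u\|_{L^2((0,1)\times\T^3)}\lesssim\eps^{\mathfrak p}.
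\end{equation}
\end{proposition}

\begin{proof}
Here $m=1$ and $\nu=T=\eps^\beta$. Since $\alpha>\max\{1,\beta\}$, we have $a\le r$ for small $\eps$. The Euler equations give $\|G\|\lesssim\eps^\beta+\eps^{\alpha+\beta-3}$. If $\beta\ge1$, then $\kappa\lesssim\eps^{\alpha-3/2}$. If $\beta<1$, then $\kappa\lesssim\eps^{\alpha+\beta/2-2}\le\eps^{\alpha+\beta-3}$. Lemma \ref{lem.energy} and Gr\"onwall's inequality give $\|w(t)\|\lesssim\eps^{\mathfrak p}$. Finally, $\|z\|\lesssim\eps^{\alpha-1}\le\eps^{\mathfrak p}$ by \eqref{c1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.E}}
\label{sec.proof}

Take $u,f,\phi,S$ from Proposition \ref{prop.Euler}. The measures in \eqref{concl} are at most $1$, so after enlarging $C$ we may assume that $\eps$ is small enough for \eqref{rate}. We compare the flows as in \cite{HLS}. Since $u$ is Lipschitz, Gr\"onwall's inequality gives, for almost every $x\in\Omega^\eps$,
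\[
D(x):=\sup_{0\le t\le1}\dist(\phi^\eps_t(x),\phi_t(x))\lesssim\int_0^1|u^\eps-u|(t,\phi^\eps_t(x))\dd t .
\]
As $\phi_t^\eps$ preserves measure, \eqref{rate} implies $\|D\|\lesssim\eps^{\mathfrak p}$. Therefore
\begin{equation}\label{Cheb}
\Leb(\{D\ge\lambda\})\lesssim\lambda^{-2}\eps^{2\mathfrak p},\qquad\lambda>0 .
\end{equation}

By \eqref{goal}, $d=\min_t\dist(\phi_t(S),\Omega_c)$ is positive. A particle of $S$ that reaches $\overline{\Omega_c}$ has $D\ge d$, and almost no particle reaches a hole (Appendix \ref{app.flow}). So \eqref{Cheb} gives $\Leb(Z^\eps)\le\delta_2+C\eps^{2\mathfrak p}$.

Next let $E=\{x\in P_0^\eps~|~\phi_1^\eps(x)\in P_1\}$. Since $\Leb(\phi_1^\eps(E))\ge\Leb(E)$ and $\Leb(P_1)=\Leb(P_0)$,
\[
\Leb\big(P_1\setminus\phi_1^\eps(P_0^\eps)\big)\le\Leb(P_0\setminus E).
\]
If $x\in P_0\setminus E$, then $x$ lies in a hole, or $\phi_1(x)\notin P_1$, or $\phi_1(x)\in\mathcal V_\lambda[\gamma_1]$, or $D(x)\ge\lambda$. Hence
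\[
\Leb(P_0\setminus E)\le\eps^{3\alpha-3}+\delta_1+C\lambda+C\lambda^{-2}\eps^{2\mathfrak p}.
\]
Taking $\lambda=\eps^{2\mathfrak p/3}$ and using $3\alpha-3\ge\mathfrak p$, we obtain \eqref{concl}. Finally, $\eps\le\eps_0$ implies $\eps^{\mathfrak p}\le\eta^2$, so \eqref{concl.eta} holds with $C_0(s)=\|f\|_{L^\infty_tH^s_x}$. \qed

\section{Lagrangian controllability in fully perforated domains}
\label{sec.D}

Now let $K=\T^3$ and $L=1$. We assume that $P_0,P_1$ are Jordan domains of equal volume, with closures in $M$ and with boundaries isotopic in $M$. The forcing is restricted to $\Omega^\eps$. Set
\[
\mathfrak p_D=\min\Big\{\frac{3-2\beta}3,\ \frac{\alpha-1}2,\ 3-\alpha,\ 6-2\alpha-2\beta\Big\}.
\]

\begin{theorem}\label{thm.D}
The conclusions of Theorem \ref{thm.E} hold in fully perforated domains in each of the following cases.
\begin{enumerate}[(1)]
\item $\alpha,\beta,T$ and $\mathfrak p$ are as in Theorem \ref{thm.E}.
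\item $1<\alpha<3$, $0<\beta<\min\{3/2,3-\alpha\}$, $T=\eps^{\alpha+2\beta-3}$ and $\mathfrak p=\mathfrak p_D$.
\end{enumerate}
\end{theorem}

These cases correspond to \cite[Theorems 3.1 and 3.2]{HLS}, and Remark \ref{rem.main} applies to both. Only the second needs further argument.

\subsection{Controllability of Darcy equations in torus}

\begin{proposition}\label{prop.Darcy}
Proposition \ref{prop.Euler} remains true with the momentum equation replaced by $\mathcal Ru+\nabla p=f$.
\end{proposition}

\begin{proof}
Let $B=\mathcal R^{1/2}$. The proof of Lemma \ref{lem.pot} uses neither the shape of the lattice nor that of $\Omega_c$. Apply it on $\R^3/B\Z^3$ to $BP_0$, $BP_1$ and $B\Omega_c$, with tolerance $\delta\det B$. Let $\nabla\theta+\xi$ be the resulting field, with $\theta,\xi$ vanishing near $t=0,1$. Then
\[
u(t,x)=B^{-1}(\nabla\theta+\xi)(t,Bx),\qquad p(t,x)=-\theta(t,Bx),\qquad f(t,x)=B\xi(t,Bx)
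\]
have the required properties.
\end{proof}

\subsection{Homogenization to Darcy equations}

\begin{proposition}\label{prop.rateD}
In case (2), with $(u,p,f)$ from Proposition \ref{prop.Darcy}, the bound \eqref{rate} holds for all sufficiently small $\eps$.
\end{proposition}

\begin{proof}
Now $m=\eps^{6-2\alpha-2\beta}$ and $\nu=\eps^{3-\alpha}=\eps^3/a$. The Darcy equations give $\|G\|\lesssim m+\nu\lesssim\eps^{\mathfrak p}$. Moreover,
\[
\kappa^2=a/r\lesssim\eps^{\alpha-1}+\eps^{3-2\beta}\lesssim\eps^{2\mathfrak p},
\]
so that $a\le r$ for small $\eps$. Since $K=\T^3$, \eqref{c2} gives $\|w\|^2\lesssim\nu\|\nabla w\|^2$. By Lemma \ref{lem.energy}, $Y=\|w\|_{L^2((0,1)\times\T^3)}$ satisfies
\[
Y^2\lesssim\eps^{2\mathfrak p}+mY^2+\eps^{\mathfrak p}Y.
\]
As $m\to0$, it follows that $Y\lesssim\eps^{\mathfrak p}$. Again $\|z\|\lesssim\eps^{\alpha-1}\le\eps^{\mathfrak p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.D}}

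Section \ref{sec.E} uses neither $L<1$ nor the position of $K$ relative to $P_0$, $P_1$ and $\Omega_c$. This proves case (1). For case (2), apply the argument of Section \ref{sec.proof} with Propositions \ref{prop.Darcy} and \ref{prop.rateD}. \qed

\appendix

\section{Facts from differential geometry}
\label{app.geo}

A Jordan domain $P$ is the projection to the torus of the inside of a smoothly embedded sphere in $\R^3$, the projection being injective on the closure. The sets $P$, $\partial P$ and $\T^3\setminus\overline P$ are connected.

If smooth fields $X,Y$ have flows $\phi^X_t,\phi^Y_t$, the chain rule shows that
\begin{equation}\label{quot}
(\phi^X_t)^{-1}\circ\phi^Y_t\quad\text{is the flow of}\quad(D\phi^X_t)^{-1}\big((Y-X)\circ\phi^X_t\big).
\end{equation}
In particular, if $Y-X$ is tangent to $\phi_t^X(\partial P)$ at all times, then $\phi^Y_t(P)=\phi^X_t(P)$.

\begin{lemma}\label{lem.curl}
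Let $(\Gamma_t)_{0\le t\le1}$ be a smooth family of embedded spheres in an open set $O$. Let $Y$ be a smooth field such that $Y(t)$ has zero flux through $\Gamma_t$. Then there is $A\in C_c^\infty([0,1]\times O)^3$ such that $Y-\curl A$ is tangent to $\Gamma_t$ for all $t$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the mean-zero solution of $\Delta_{\Gamma_t}\varphi=Y\cdot n$ on $\Gamma_t$; it is smooth in $t$. Let $A$ be a smooth extension of $n\times\nabla_{\Gamma_t}\varphi$ with compact support in $O$. Then $n\cdot\curl A=\Delta_{\Gamma_t}\varphi$ on $\Gamma_t$.
\end{proof}

The next lemma is due to Krygin \cite{Kry}. We prove it by Moser's method \cite{Mos}.

\begin{lemma}\label{lem.Moser}
There is a smooth volume-preserving flow $h_t$, compactly supported in $M$, with $h_1(P_0)=P_1$.
\end{lemma}

\begin{proof}
A smooth isotopy of a compact submanifold of $M$ extends to a compactly supported diffeotopy of $M$ \cite[Chapter 8, Theorem 1.3]{Hir}. This gives $H_t$ with $H_0={\rm id}$ and $H_1(\gamma_0)=\gamma_1$. Since $H_1$ fixes $\Omega_c$, we have $H_1(P_0)=P_1$. By Liouville's formula, $J_t=\det DH_t$ satisfies
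\[
J_t=1+\nabla\cdot V_t,\qquad V_t=\int_0^tJ_s(DH_s)^{-1}\partial_sH_s\dd s .
\]
The flux of $V_1$ through $\gamma_0$ is $\Leb(P_1)-\Leb(P_0)=0$. By Lemma \ref{lem.curl}, after replacing $V_t$ by $V_t-t\curl A$ for some $A\in C_c^\infty(M)^3$, we may assume that $V_1$ is tangent to $\gamma_0$.

For fixed $t$, put $\varrho_s=1-s+sJ_t>0$, and let $\Theta_t$ be the map at $s=1$ of the flow of $-V_t/\varrho_s$. The density $\varrho_s$ solves the continuity equation of this field, so $(J_t\circ\Theta_t)\det D\Theta_t=1$. Thus $h_t=H_t\circ\Theta_t$ preserves volume. It has compact support in $M$, and we have $\Theta_0={\rm id}$ and $\Theta_1(P_0)=P_0$.
\end{proof}

\section{Flows on a perforated domain}
\label{app.flow}

As in \cite[Appendix B]{HLS}, a flow of a Leray--Hopf solution $U$ is a Borel map $\Phi$ such that, for almost every $x\in\Omega^\eps$,
\[
\Phi(t,x)=x+\int_0^tU(s,\Phi(s,x))\dd s,\qquad0\le t\le T,
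\]
and such that each $\Phi(t,\cdot)$ pushes the Lebesgue measure of $\Omega^\eps$ forward to itself. Its existence goes back to Foia\c s, Guillop\'e and Temam \cite{FGT}. Our results hold for every such flow, so uniqueness plays no role.

We used two consequences of this definition. First, the image of a Borel set $E\subset\Omega^\eps$ is Lebesgue measurable, and $\Leb(\Phi(t,E))\ge\Leb(E)$ because $E$ lies in the preimage of its image. Second, let $d=\dist(\cdot,\partial\Omega^\eps)$. Hardy's inequality gives $|U|/d\in L^1((0,T)\times\Omega^\eps)$, so $\int_0^T(|U|/d)(t,\Phi(t,x))\dd t$ is finite for almost every $x$. This integral bounds the variation of $\log d$ along the trajectory, which therefore never reaches a hole.

\end{document}
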